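\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Concordance vectors and symplectic groups]{Concordance vectors and symplectic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Lam embedded the space of planar electrical networks with $n$ boundary points into a linear slice $\mathrm{Gr}(n-1,2n)\cap\mathbb PH$ of the Grassmannian, where $H$ is spanned by vectors indexed by non-crossing partitions. Bychkov, Gorbounov, Kazakov and Talalaev proved that $H$ is the kernel of the contraction with a symplectic form, and is thus the last fundamental representation of $\mathrm{Sp}(2n-2)$. We give a short proof of their theorem in which the contraction is evaluated on one vector only. Both spaces contain this vector and both are preserved by Lam's generators, so the kernel, being irreducible, lies in $H$. Counting the partitions gives equality. The linear independence of the spanning vectors and the fact that networks define non-negative points of the Lagrangian Grassmannian are obtained as corollaries.
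\end{abstract}

\maketitle

MSC2020: 14M15, 05E10, 17B10

Key words: Electrical networks, non-crossing partitions, symplectic group.

\tableofcontents

\section{Introduction}
In \cite{L} Lam attached to each non-crossing partition $\sigma$ of $n$ points a concordance vector $v_\sigma\in\Ext^{n-1}\mathbb R^{2n}$, and showed that the span $H$ of these vectors cuts the compactified space of electrical networks out of $\mathrm{Gr}_{\geq0}(n-1,2n)$. The main theorem of Bychkov, Gorbounov, Kazakov and Talalaev \cite[Section 5]{BGKT} identifies this span. There is a symplectic subspace $V\subset\mathbb R^{2n}$ of dimension $2n-2$ such that $H$ is the kernel of the contraction $Q\colon\Ext^{n-1}V\to\Ext^{n-3}V$. The group which attaches spikes and bridges to networks acts on $H$ through a fundamental representation of $\mathrm{Sp}(V)$.

The proof in \cite{BGKT} uses dimers and Postnikov's boundary measurements to express the point of a network through its response matrix, and checks that this point is Lagrangian. An induction over partitions then gives $Qv_\sigma=0$ for every $\sigma$, and Lam's result that the $v_\sigma$ are linearly independent completes the argument. Independently, Chepuri, George and Speyer \cite{CGS} identified Lam's slice with an isotropic Grassmannian, working in the complementary degree $n+1$. Later Bychkov, Gorbounov, Guterman and Kazakov \cite[Theorem 4.3]{BGGK} treated the kernel of $Q$ combinatorially, by an algorithm which rewrites each $v_\sigma$ as an element of $\Ext^{n-1}V$.

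In this paper we prove the opposite inclusion $\ker Q\subset H$. Since $\ker Q$ is irreducible, it is enough to find one non-zero vector common to the two spaces and to check that $H$ is invariant. Equality then needs only the trivial bound on $\dim H$ by the number of partitions. We therefore do not have to express a general $v_\sigma$ in terms of $V$, to test it against the symplectic form, or to know that the $v_\sigma$ are independent. Networks play no part in the proof.

The argument rests on two lemmas whose statements are known; the contribution of this paper is the deduction of the theorem from them, together with direct proofs of both. The first says that Lam's generators generate $\mathfrak{sp}(V)$. It goes back to Lam and Pylyavskyy \cite{LP}, and is used in \cite{BGKT} as well to make $\mathrm{Sp}(V)$ act. The second says that a generator sends a concordance vector to a concordance vector or to zero. It is found in \cite[Section 4]{BGGK}, the work closest to ours, where it comes after the description of the kernel, as a further property of the basis. We obtain it by differentiating a product of linear forms. Beyond these lemmas we use only the standard combinatorics of non-crossing partitions and the textbook description of the fundamental representation, both of which \cite{BGKT} also quotes.

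\subsection{Organisation of the paper}
Section \ref{sec:background} contains the definitions and the classical facts we need.

In Section \ref{sec:main} we prove the two lemmas and then the main result, Theorem \ref{main}.

In Section \ref{sec:app} we deduce that the $v_\sigma$ form a basis and that electrical networks give non-negative points of the Lagrangian Grassmannian.

\section{Concordance vectors and the symplectic space}\label{sec:background}
Throughout, $n\geq2$ and the ground field $K$ is $\mathbb R$ or $\mathbb C$. The standard basis of $K^{2n}$ is $e_1,\dots,e_{2n}$, and $x_i$ is the $i$th coordinate of a vector $x$. For $I=\{i_1<\dots<i_{n-1}\}$ we put $e_I=e_{i_1}\wedge\dots\wedge e_{i_{n-1}}$.

\subsection{Non-crossing partitions}
Place the labels $1,\dots,2n$ around a circle and mark a point between every two neighbouring labels. Join the marked points in pairs by $n$ disjoint chords. The chords cut the disk into $n+1$ regions, and so divide the labels into $n+1$ sets, which we call \emph{parts}. Writing $\bar k$ for $2k-1$, the parts consisting of odd labels form a non-crossing partition $\sigma$ of $\{\bar1,\dots,\bar n\}$. The remaining parts consist of even labels and form the dual partition $\tilde\sigma$. This is the usual bijection between non-crossing matchings and the set $\mathcal{NC}_n$ of non-crossing partitions, see \cite[Section 2]{GLX}. Both sets have $C_n=\frac1{n+1}\binom{2n}{n}$ elements.

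\begin{definition}\cite{L}
An $(n-1)$-element set $I\subset\{1,\dots,2n\}$ is \emph{concordant} with $\sigma$ if its complement meets each of the $n+1$ parts exactly once. Put
\[
v_\sigma=\sum_{I\text{ concordant with }\sigma}e_I,
\qquad
H=\operatorname{span}\{v_\sigma\mid\sigma\in\mathcal{NC}_n\}\subset\Ext^{n-1}K^{2n}.
\]
\end{definition}

\subsection{The symplectic form}
Following \cite{BGKT}, let
\[
V=\Big\{x\in K^{2n}\ \Big|\ \sum_{k=1}^n(-1)^kx_{2k-1}=\sum_{k=1}^n(-1)^kx_{2k}=0\Big\}.
\]
With the conventions $e_0=(-1)^ne_{2n}$ and $e_{2n+1}=(-1)^ne_1$, put
\[
a_i=e_{i-1}+e_{i+1},\qquad 1\leq i\leq 2n.
\]
The vectors $a_2,\dots,a_{2n-1}$ are a basis of $V$. Define a skew-symmetric form on $V$ by
\[
\omega(a_i,a_j)=\begin{cases}(-1)^i&\text{if }|i-j|=1,\\0&\text{otherwise,}\end{cases}
\qquad 2\leq i,j\leq 2n-1.
\]
These are the basis $w_1,\dots,w_{2n-2}$ and the form $\Lambda_{2n-2}$ of \cite{BGKT}. We have
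\begin{equation}\label{form}
a_i\in V,\qquad \omega(a_i,x)=(-1)^ix_i\qquad\text{for all }x\in V,\ 1\leq i\leq2n.
\end{equation}
Indeed, for $2\leq i\leq 2n-1$ and a basis vector $x=a_j$ this is the definition. The cases $i=1$ and $i=2n$ follow, because the $a_i$ obey the same two relations as the coordinates $x_i$: the sums $\sum_k(-1)^ka_{2k-1}$ and $\sum_k(-1)^ka_{2k}$ telescope to zero. By \eqref{form}, the form $\omega$ is non-degenerate.

\begin{definition}
The \emph{contraction} $Q\colon\Ext^{n-1}V\to\Ext^{n-3}V$ is the linear map
\[
Q(y_1\wedge\dots\wedge y_{n-1})=\sum_{r<s}(-1)^{r+s}\omega(y_r,y_s)\,
y_1\wedge\dots\wedge\widehat{y_r}\wedge\dots\wedge\widehat{y_s}\wedge\dots\wedge y_{n-1}.
\]
For $n=2$ it is the zero map.
\end{definition}

The following classical theorem holds for any symplectic space of dimension $2n-2$.

\begin{theorem}\cite[Theorem 17.5]{FH}\label{classical}
The space $\ker Q$ is an irreducible representation of $\mathrm{Sp}(V)$ and of its Lie algebra $\mathfrak{sp}(V)$. It is the fundamental representation attached to the last vertex of the Dynkin diagram.
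\end{theorem}

The theorem is stated in \cite{FH} over $\mathbb C$. The real case follows, since a representation with irreducible complexification is irreducible. Comparing the source and the target of $Q$ we also see that
\begin{equation}\label{count}
\dim\ker Q\geq\binom{2n-2}{n-1}-\binom{2n-2}{n-3}=C_n.
\end{equation}

\section{The concordance space as a fundamental representation}\label{sec:main}

\subsection{The action on $V$}
\begin{definition}
For $1\leq i\leq 2n$ and $t\in K$ define operators on $K^{2n}$ by
\[
\uu_ix=x_ia_i,\qquad u_i(t)=\exp(t\uu_i)=1+t\uu_i.
\]
The \emph{Lam group} is the group generated by all $u_i(t)$.
\end{definition}

Thus $u_i(t)$ adds $t(e_{i-1}+e_{i+1})$ to $e_i$ and fixes the other basis vectors. This is the action on row vectors of the matrix $u_i(t)$ from \cite{L}, \cite{BGKT}; we write operators on the left. On exterior powers the $u_i(t)$ act factor by factor and the $\uu_i$ act by the Leibniz rule.

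\begin{lemma}[cf.\ \cite{LP}, \cite{BGKT}]\label{generate}
The operators $\uu_i$ preserve $V$ and restrict to elements of $\mathfrak{sp}(V)$. The restrictions of $\uu_2,\dots,\uu_{2n-1}$ generate this Lie algebra, and the restriction of the Lam group to $V$ is $\mathrm{Sp}(V)$.
\end{lemma}
\begin{proof}
An operator $Y$ on $V$ lies in $\mathfrak{sp}(V)$ exactly when the bilinear form $\omega(Yx,y)$ is symmetric. Hence $\mathfrak{sp}(V)$ is spanned by the operators
\[
S(a,b)\colon x\mapsto\omega(a,x)b+\omega(b,x)a,\qquad a,b\in V,
\]
and $[Y,S(a,b)]=S(Ya,b)+S(a,Yb)$ for $Y\in\mathfrak{sp}(V)$. By \eqref{form},
\[
\uu_i|_V=\tfrac12(-1)^iS(a_i,a_i)\in\mathfrak{sp}(V).
\]
For $2\leq i\leq j\leq 2n-2$ we have $\uu_{j+1}a_i=\delta_{ij}a_{j+1}$, and therefore
\[
[\uu_{j+1}|_V,S(a_i,a_j)]=(1+\delta_{ij})S(a_i,a_{j+1}).
\]
Starting from $S(a_i,a_i)$ we obtain in this way all $S(a_i,a_j)$ with $2\leq i\leq j\leq 2n-1$, and these span $\mathfrak{sp}(V)$. The last claim follows because $\mathrm{Sp}(V)$ is connected, and a connected Lie group is generated by the one-parameter subgroups of any generating set of its Lie algebra.
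\end{proof}

\subsection{The action on concordance vectors}
In this subsection the labels are read modulo $2n$.

\begin{lemma}[cf.\ \cite{BGGK}]\label{move}
For all $i$ and $\sigma$, the vector $\uu_iv_\sigma$ is zero or equals $v_\tau$ for some $\tau\in\mathcal{NC}_n$. In particular $\uu_iH\subset H$.
\end{lemma}
\begin{proof}
If $i\notin I$, then $\uu_ie_I=0$. If $i\in I$, then
\[
\uu_ie_I=\sum_{j=i\pm1,\ j\notin I}e_{(I\setminus\{i\})\cup\{j\}}.
\]
There are no signs here. Replacing an index by its neighbour keeps the factors in order, except between $1$ and $2n$, where the sign $(-1)^n$ in $e_0$ or $e_{2n+1}$ cancels the sign from passing the other $n-2$ factors.

Encode $e_I$ by the monomial $\prod_{j\notin I}z_j$ in commuting variables $z_1,\dots,z_{2n}$. By the above, $\uu_i$ applies $z_i(\partial/\partial z_{i-1}+\partial/\partial z_{i+1})$ and then discards the monomials divisible by $z_i^2$. By the definition of concordance,
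\[
v_\sigma=\prod_Bz_B,\qquad\text{where } z_B=\sum_{j\in B}z_j
\]
and $B$ runs over the parts of $\sigma$ and $\tilde\sigma$.

Let $p$ and $q$ be the marked points on the two sides of the label $i$. If they are joined by a chord, then $\{i\}$ is a part, so $z_i$ divides $v_\sigma$ and $\uu_iv_\sigma=0$.

Otherwise they lie on two different chords $pp'$ and $qq'$, which separate $i-1$, $i$, $i+1$ into three different parts $A$, $B$, $C$. Write $v_\sigma=z_Az_Bz_CP$. Differentiation gives $z_iz_B(z_A+z_C)P$, and after discarding the multiples of $z_i^2$ we get
\[
\uu_iv_\sigma=z_i\,z_{B\setminus\{i\}}\,z_{A\cup C}\,P.
\]
Now connect the regions of $A$ and $C$ by a thin strip which crosses the region of $B$ just in front of the label $i$. This produces a non-crossing matching, with $pq$ and $p'q'$ in place of $pp'$ and $qq'$. Its parts are $\{i\}$, $B\setminus\{i\}$, $A\cup C$ and the untouched ones, so the product above is its concordance vector.
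\end{proof}

\begin{remark}
The change of chords in this proof is the familiar action of a Temperley--Lieb generator on matchings, a closed loop having the value zero.
\end{remark}

\subsection{The main theorem}
We can now prove the theorem of \cite{BGKT}.

\begin{theorem}\label{main}
For every $n\geq2$:
\begin{itemize}
\item $H\subset\Ext^{n-1}V$;
\item $H=\ker Q$;
\item the Lam group preserves $H$ and acts on it through its restriction to $V$, which is $\mathrm{Sp}(V)\cong\mathrm{Sp}(2n-2)$. As a representation of this group, $H$ is the fundamental representation attached to the last vertex of the Dynkin diagram.
\end{itemize}
\end{theorem}
\begin{proof}
Consider the vector
\[
v_0=a_3\wedge a_5\wedge\dots\wedge a_{2n-1}=(e_2+e_4)\wedge(e_4+e_6)\wedge\dots\wedge(e_{2n-2}+e_{2n}).
\]
In a non-zero term of this product, once a factor contributes its second summand, so do all later factors. Hence
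\[
v_0=\sum_{k=1}^ne_2\wedge\dots\wedge\widehat{e_{2k}}\wedge\dots\wedge e_{2n}.
\]
This is the concordance vector of $(\bar1|\bar2|\dots|\bar n)$, whose dual has the single part $\{2,4,\dots,2n\}$. The factors $a_3,a_5,\dots,a_{2n-1}$ lie in $V$ and are pairwise $\omega$-orthogonal, so $v_0\in\ker Q$ as well. Thus $H\cap\ker Q\neq0$.

Each $\uu_i$ preserves $H$ by Lemma \ref{move}, and preserves $\ker Q$ because $\uu_i|_V\in\mathfrak{sp}(V)$. By Lemma \ref{generate}, the intersection $H\cap\ker Q$ is therefore an $\mathfrak{sp}(V)$-submodule of $\ker Q$. Since $\ker Q$ is irreducible, we conclude that
\[
\ker Q\subset H.
\]
But $H$ is spanned by $C_n$ vectors, while $\dim\ker Q\geq C_n$ by \eqref{count}. Hence $H=\ker Q$, which proves the first two statements. The third now follows from the last claim of Lemma \ref{generate} and Theorem \ref{classical}.
\end{proof}

\begin{example}
For $n=3$, omitting the bars, we start from $v_{1|2|3}=a_3\wedge a_5$ and find
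\begin{align*}
v_{12|3}&=\uu_2v_{1|2|3}=a_2\wedge a_5,& v_{1|23}&=\uu_4v_{1|2|3}=a_3\wedge a_4+a_4\wedge a_5,\\
v_{123}&=\uu_4v_{12|3}=a_2\wedge a_4,& v_{13|2}&=\uu_3v_{123}=a_2\wedge a_3+a_3\wedge a_4.
\end{align*}
These five vectors span the hyperplane $\ker Q$ in the six-dimensional space $\Ext^2V$.
\end{example}

\section{Applications to electrical networks}\label{sec:app}
We finish by recovering from Theorem \ref{main} two facts which served as inputs to its original proof, namely the independence of the $v_\sigma$ and the Lagrangian property of networks. Non-negativity in the basis of $V$ comes with them.

\begin{corollary}[cf.\ \cite{L}, \cite{BGGK}]\label{basis}
The vectors $v_\sigma$ form a basis of $\ker Q$. Each of them is a non-negative integer combination of the products $a_{j_1}\wedge\dots\wedge a_{j_{n-1}}$ with $2\leq j_1<\dots<j_{n-1}\leq 2n-1$.
\end{corollary}
\begin{proof}
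The $C_n$ vectors $v_\sigma$ span a space of dimension at least $C_n$, so they are independent. Apply to $v_0$ all words in $\uu_2,\dots,\uu_{2n-1}$. The results span $\ker Q$, by Lemma \ref{generate} and irreducibility, and each is zero or a concordance vector, by Lemma \ref{move}. So every $v_\sigma$ occurs among them. On the basis $a_2,\dots,a_{2n-1}$ the operator $\uu_i$ sends $a_{i\pm1}$ to $a_i$ and kills the other vectors. It never changes the order of the factors in a non-zero product, so it keeps the coefficients non-negative integers.
\end{proof}

Let now $K=\mathbb R$, and let $e$ be an electrical network, or more generally a cactus network, with $n$ boundary points. Let $L_\sigma(e)\geq0$ be the total weight of its groves with boundary partition $\sigma$. Lam \cite[Theorem 5.10]{L} proved that $\sum_\sigma L_\sigma(e)v_\sigma$ is the Pl\"ucker vector of a point $X(e)\in\mathrm{Gr}(n-1,2n)$; this defines his embedding. Denote by $\mathrm{LG}(n-1,V)$ the set of $(n-1)$-dimensional subspaces of $V$ on which $\omega$ vanishes.

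\begin{corollary}[cf.\ \cite{BGKT}, \cite{CGS}]
We have $\mathrm{Gr}(n-1,2n)\cap\mathbb PH=\mathrm{LG}(n-1,V)$. In particular every $X(e)$ is a Lagrangian subspace of $V$. Its Pl\"ucker coordinates in the basis $a_2,\dots,a_{2n-1}$ are non-negative.
\end{corollary}
\begin{proof}
A non-zero product $y_1\wedge\dots\wedge y_{n-1}$ lies in $\Ext^{n-1}V$ exactly when all $y_r$ lie in $V$. The products obtained by omitting two factors are linearly independent, so $Q$ kills it exactly when all $\omega(y_r,y_s)$ vanish. Theorem \ref{main} now gives the equality. The last statement follows from Corollary \ref{basis}, since $L_\sigma(e)\geq0$.
\end{proof}

\end{document}
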